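\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathtt{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\pa}{\mathrm{par}}

\title{Online Multi-Level Aggregation under Independent Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Multi-Level Aggregation}, formalized by Bienkowski et al.\ (ESA 2016), extends TCP Acknowledgment and Joint Replenishment to trees of any depth. Requests appear at the nodes of a weighted rooted tree and accrue delay until a subtree containing them is transmitted. The goal is to minimize the transmitted weight plus the delay.

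The main question about this problem is whether the competitive ratio can be bounded independently of the tree. On general trees, constant bounds have so far required very regular inputs, such as a single batch of requests or stationary Poisson arrivals.

We answer the question for inputs whose time steps are independent. Each step has its own known distribution, the requests within a step may be arbitrarily correlated, and the delay functions are arbitrary. We give a deterministic polynomial-time algorithm whose expected cost is at most $8$ times the expected offline optimum on every tree, and at most $6$ times for deadlines. Pairwise independence suffices.

We then weaken both assumptions. If dependence has range $m$, we obtain the ratio $O(\log m)$, again on every tree. If the steps are independent but their distributions are unknown, then $O(\log T)$ sample inputs suffice for a constant ratio over $T$ steps. The question for adversarial inputs remains open.
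\end{abstract}

\section{Introduction}

The \emph{Multi-Level Aggregation} problem (MLA) was formalized by Bienkowski et al.~\cite{BBB20} to model systems that batch work at several levels of a hierarchy. Examples are acknowledgments in a multicast tree, messages in a sensor network, and shipments in a supply chain. In each of them, waiting lets more requests share the upper links, but every waiting request has a cost.

An instance consists of a rooted tree $\T$ with node weights $w_v\ge0$, and of requests that arrive over time at its nodes. A \emph{service} transmits a subtree $S$ containing the root, and serves all requests pending at the nodes of $S$. The objective is
\begin{equation}
  \sum_{\text{services }S}\ \sum_{v\in S}w_v\ +\ \sum_{\text{requests }r}\mathrm{delay}(r).
\end{equation}
We call the first sum the \emph{service cost} and the second the \emph{delay cost}. In the \emph{deadline} variant, waiting is free, but each request must be served within a given window. We write $n$ for the number of nodes, $D$ for the depth, and $T$ for the number of time steps.

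\paragraph{MLA under Adversarial Arrivals.}
A single node gives TCP Acknowledgment, whose deterministic competitive ratio is $2$~\cite{DGS01}. Two levels give Joint Replenishment, which has a $3$-competitive algorithm~\cite{BKL13}. For general trees, the first bound was exponential in $D$~\cite{BBB20}. For deadlines, it was improved to $O(D)$ by Buchbinder, Feldman, Naor, and Talmon~\cite{BFNT17} and to $D$ by McMahan~\cite{McM21}; see also~\cite{TL25}. For general delays, Azar and Touitou obtained $O(D^2)$~\cite{AT19} and $O(\log n)$~\cite{AT20}, and Ahmadian et al.~\cite{ACK26} recently obtained $2D$. The best known deterministic lower bound is $4$~\cite{BBB21}. Whether a constant ratio is possible has been open since the problem was introduced.

\paragraph{Beyond Adversarial Arrivals.}
In the applications above, demand can usually be forecast, but it is rarely stationary. It has peaks and seasons, and one event may create many requests at once. A standard model for such inputs comes from prophet inequalities~\cite{KS78}. The input at each step is drawn independently from its own known distribution, and the algorithm is compared with the expected optimum in hindsight. This leads to our first question.

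\begin{question}\label{q1}
Does MLA under independent, non-identical arrivals have an algorithm whose competitive ratio does not depend on the tree?
\end{question}

Exact independence and exact knowledge of the distributions are both idealizations, so we also ask how much of each is needed.

\begin{question}\label{q2}
What can be guaranteed when nearby steps are correlated, or when the distributions are available only through samples?
\end{question}

We are aware of constant bounds on general trees in the following two settings.

\paragraph{Single-Phase Inputs.}
In a single-phase input, all requests arrive together and expire at an unknown time. This is the standard source of lower bounds for MLA. Bienkowski et al.~\cite{BBB20,BBB21} gave a $4$-competitive algorithm for such inputs, so they cannot yield a super-constant lower bound.

\paragraph{Stationary Arrivals.}
Mari, Paw{\l}owski, Ren, and Sankowski~\cite{MPRS24} obtained a constant ratio of expectations for linear delays, when each node generates requests by a Poisson process of a fixed rate. Their algorithm relies on these fixed rates to serve parts of the tree periodically. See~\cite{LRL26} for more recent work on stochastic aggregation.

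\subsection{Our Contributions}

We answer Question~\ref{q1} affirmatively, for all trees and all delay functions, and we give positive answers to both parts of Question~\ref{q2}. We do not resolve the adversarial problem. Our results do show that a super-constant lower bound for it must exploit correlations between distant steps.

We call the set of requests arriving in one step a \emph{batch}. An input is \emph{$K$-correlated} if, for any two batches at different steps, the probability that both arrive is at most $K$ times the product of their probabilities. The case $K=1$ is pairwise independence.

\paragraph{Deadlines.}
We begin with deadlines, where the algorithm is combinatorial.

\begin{theorem}\label{thm:deadlines}
For MLA with deadlines and $K$-correlated inputs, there is a deterministic polynomial-time algorithm with expected cost at most $(4K+2)\,\E[\OPT]$. For pairwise independent steps, the ratio is $6$.
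\end{theorem}

\paragraph{General Delays.}
Our main result allows every request to have its own non-decreasing delay function.

\begin{theorem}\label{thm:delays}
For MLA with general delays and $K$-correlated inputs, there is a deterministic polynomial-time algorithm with expected cost at most $(6K+2)\,\E[\OPT]$. For pairwise independent steps, the ratio is $8$.
\end{theorem}

To our knowledge, only the adversarial bounds applied to non-stationary inputs before, and they grow with the tree. Since no online policy beats the offline optimum, Theorem~\ref{thm:delays} is also a constant-factor approximation to the optimal online policy.

\paragraph{Short-Range Dependence.}
Cut time into consecutive blocks of $m$ steps. An input is \emph{$(K,m)$-correlated} if the inequality above holds for the outcomes of any two non-adjacent blocks. Nothing is assumed within a block or between adjacent blocks.

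\begin{theorem}\label{thm:range}
For MLA with general delays and $(K,m)$-correlated inputs, there is a deterministic algorithm with expected cost at most $(\lceil\log_2m\rceil+24K+9)\,\E[\OPT]$.
\end{theorem}

For example, this covers arrivals modulated by a hidden Markov chain whose $m$-step transition probabilities are at most $K$ times the corresponding marginal probabilities.

\paragraph{Unknown Distributions.}
Finally, we replace the distributions by past inputs.

\begin{theorem}\label{thm:samples}
For MLA with general delays and mutually independent steps, there is a polynomial-time algorithm that receives $O(\log T)$ independent sample inputs and has expected cost $O(1)\cdot\E[\OPT]$. The expectation is over both the samples and the input.
\end{theorem}

\subsection{Our Techniques}

We first recall two related ideas, and then explain our approach for trees.

\paragraph{Recap: Critical Suffixes and Capping.}
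Related notions appear in the work of Bhore, Paw{\l}owski, and Umboh~\cite{BPU26} on TCP Acknowledgment with general delay costs. They call a suffix of the input \emph{critical} if the offline optimum serves it with one acknowledgment, and they set the budget of each service from the longest critical suffix. In this way the optimum decides which stretches of the input deserve a service. Their critical suffixes are nested, and each level of nesting is paid for separately, which gives a logarithmic ratio. They also use a capping argument, in which the waiting times of one solution are truncated at those of another.

\paragraph{Critical Intervals.}
Our notion of criticality is similar, but concerns the future, at every node. For $K=1$, a time interval is \emph{critical} for a node $v$ if we expect at least one batch to bring a request below $v$ whose whole window lies in the interval. A second-moment argument shows that the optimum then visits $v$ in the interval with constant probability. Such arguments are common for pairwise independent prophet inequalities; see, e.g.,~\cite{CGLW21}.

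\paragraph{Calendars.}
We schedule a visit to $v$ in each of its critical intervals. If the nodes chose their times separately, every visit would pay for all its ancestors, and we would lose a factor of $D$. However, the critical intervals are known in advance and are nested along the tree. We can therefore choose the times of each node among those of its parent, at a total loss of a factor $2$. This step is the alignment argument behind the offline $2$-approximation for deadlines~\cite{BMV09,BBB21}. Buying an anticipatory solution and repairing it online is in the spirit of Garg, Gupta, Leonardi, and Sankowski~\cite{GGLS08}.

The repair needs care, because one batch may contain many deadlines that fall between two scheduled visits. Whenever we visit a node, we therefore clear its entire subtree up to its next scheduled visit. Since the calendars are nested, this descends only to children that would otherwise miss a deadline before their own next scheduled visit. As a result, each batch causes at most one extra visit to each node, whatever the depth.

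\paragraph{General Delays.}
We cap the waiting time of each request at a quantile of its waiting time in the optimum, conditioned on its own batch. This is a form of filtering~\cite{LV92}, which was used for offline Joint Replenishment in~\cite{BBC14}. The caps become deadlines that the optimum may miss, and the second-moment argument tolerates this. It also gives linear inequalities, so we can replace the optimum by a linear program.

\section{Preliminaries}

\paragraph{Problem Setup.}
Time consists of the steps $[T]=\{1,\dots,T\}$, and an \emph{interval} is a nonempty set of consecutive steps. A request $r$ has a node, an arrival step $a_r$, and \emph{penalties} $\pi_r(u)\in[0,\infty]$ for $a_r\le u\le T$. In step $t$, the batch $B_t$ arrives and is revealed with its penalties. The algorithm then performs a service, possibly empty. Finally, every request $r$ that is still pending pays $\pi_r(t)$.

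Penalties express any non-decreasing delay function, and $\pi_r(T)=\infty$ forces $r$ to be served. A service \emph{visits} the nodes that it contains. We write $\T_v$ for the subtree rooted at $v$ and $\pa(v)$ for the parent of $v$. We use $\OPT$ both for a fixed optimal offline algorithm and for its cost.

\paragraph{Deadlines.}
In the deadline variant, a request has an infinite penalty at its \emph{deadline} $d_r$ and no other penalty. Its \emph{window} is $[a_r,d_r]$.

\paragraph{Random Inputs.}
The batch $B_t$ is drawn from a distribution with finite support. Except in Section~\ref{sec:samples}, these distributions are known, and running times are polynomial in $n$, $T$, and the size of their explicit descriptions. We regard batches of different steps as distinct, and likewise requests of different batches. Let $p(B)>0$ be the probability that batch $B$ arrives. For $K\ge1$, the input is \emph{$K$-correlated} if
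\[
  \Pr[B\text{ and }B'\text{ arrive}]\le K\,p(B)\,p(B')
\]
whenever $B$ and $B'$ belong to different steps. The following lemma is our only use of this assumption.

\begin{lemma}\label{lem:moment}
Let the input be $K$-correlated, and let $\alpha_B\in[0,1]$ be weights with $\sum_B\alpha_Bp(B)\le1/K$. For every event $V$ and every $\theta\in(0,1]$,
\begin{equation}\label{eq:moment}
  \Pr[V]\ \ge\ \sum_B\alpha_B\,p(B)\Bigl(\theta\Pr[V\mid B\text{ arrives}]-\frac{\theta^2}{2}\Bigr).
\end{equation}
In particular, if a set of batches has total probability $\mu$, and $\Pr[V\mid B\text{ arrives}]\ge\theta$ for each of them, then $\Pr[V]\ge\frac{\theta^2}{2}\min\{\mu,1/K\}$.
\end{lemma}

\begin{proof}
Let $Z=\sum_t\alpha_{B_t}$ and $M=\E[Z]\le1/K$. We have $\alpha_{B_t}^2\le\alpha_{B_t}$, and $\E[\alpha_{B_t}\alpha_{B_s}]\le K\,\E[\alpha_{B_t}]\,\E[\alpha_{B_s}]$ for $s\ne t$. Hence $\E[Z^2]\le M+KM^2\le2M$. Next,
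\[
  \mathbf 1_V\ \ge\ \theta Z\,\mathbf 1_V-\theta^2Z^2/4 .
\]
On $V$ this says that $(1-\theta Z/2)^2\ge0$, and outside $V$ it is trivial. Taking expectations gives~\eqref{eq:moment}. For the last statement with $\mu>0$, give weight $\min\{1,1/(K\mu)\}$ to the batches in the set and weight $0$ to all others.
\end{proof}

\section{Deadlines}\label{sec:deadlines}

In this section, we prove Theorem~\ref{thm:deadlines}. We first describe an online algorithm that follows a given system of calendars. We then construct the calendars from the critical intervals, and finally bound the expected cost.

\subsection{Algorithm Description}

\begin{definition}[Calendars]
A \emph{system of calendars} assigns a set $A_v\subseteq[T]$ to each node $v$, such that $A_v\subseteq A_{\pa(v)}$. By convention, the root has a dummy parent with calendar $[T]$. The \emph{gaps} of $v$ are the maximal intervals disjoint from $A_v$. We write $\nxt_v(t)$ for the smallest element of $A_v\cup\{T+1\}$ that is larger than $t$.
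\end{definition}

Since the calendars are nested, $t+1\le\nxt_{\pa(v)}(t)\le\nxt_v(t)$ for every node $v$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textbf{Algorithm 1: Calendar Algorithm.} In step $t$, after $B_t$ arrives, build the service from the root downwards. Include a node $v$ if it is the root or its parent is included, and at least one of the following holds:
\begin{enumerate}
  \item[(a)] $t\in A_v$;
  \item[(b)] some request pending in $\T_v$ has a deadline smaller than $\nxt_{\pa(v)}(t)$.
\end{enumerate}}}
\end{center}

If $t\in A_v$, then (a) holds for $v$ and all its ancestors, so $v$ is visited. We call such a visit \emph{scheduled}, and every other visit \emph{extra}. If a pending request has deadline $t$, then (b) holds for its node and all ancestors of that node. Thus the algorithm meets every deadline.

\subsection{Critical Intervals and Their Calendars}

\begin{definition}[Load]
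A batch is \emph{confined} in $(v,I)$ if it contains a request in $\T_v$ whose window lies in the interval $I$. The \emph{load} $\mu_v(I)$ is the sum of $p(B)$ over all batches $B$ confined in $(v,I)$.
\end{definition}

Equivalently, $\mu_v(I)$ is the expected number of steps whose batch is confined in $(v,I)$.

\begin{definition}[Critical Interval]
An interval $I$ is \emph{critical} for $v$ if $\mu_v(I)\ge1/K$.
\end{definition}

Criticality is \emph{monotone}: it is preserved when $I$ is enlarged and when $v$ is replaced by its parent. The next lemma uses nothing else, and we will apply it to a different notion of criticality in Section~\ref{sec:samples}.

\begin{lemma}\label{lem:calendar}
Fix a monotone notion of criticality. Let $N_v$ be the largest number of disjoint intervals that are critical for $v$. With polynomially many criticality tests, we can construct calendars such that $|A_v|\le2N_v$ and no gap of $v$ is critical for $v$.
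\end{lemma}

\begin{proof}
We process the nodes from the root downwards. For a node $v$, let $q_0=0$, and let $q_j$ be the smallest step such that $[q_{j-1}+1,q_j]$ is critical for $v$. Stop when there is no such step. This yields at most $N_v$ steps $q_1,q_2,\dots$. Every interval that is critical for $v$ contains one of them. Otherwise it would lie in some $[q_{j-1}+1,q_j-1]$ or after the last $q_j$, contradicting the construction by monotonicity.

For each $j\ge1$, put into $A_v$ the largest element of $A_{\pa(v)}$ that is at most $q_j$ and the smallest one that is at least $q_j$, whenever they exist. Then $A_v\subseteq A_{\pa(v)}$ and $|A_v|\le2N_v$.

Let $I$ be critical for $v$. It contains some $q_j$. It also contains an element of $A_{\pa(v)}$. For the root this is trivial, and otherwise it follows by induction, because $I$ is critical for $\pa(v)$. Since $I$ is an interval, it contains one of the two elements chosen for $q_j$. Hence $I$ is not a gap of $v$.
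\end{proof}

\subsection{Analysis}

The first two lemmas hold for every input and every system of calendars.

\begin{lemma}\label{lem:clear}
If Algorithm 1 visits $v$ in step $t$, then after this service no request pending in $\T_v$ has a deadline smaller than $\nxt_v(t)$.
\end{lemma}

\begin{proof}
Let $r$ be pending in $\T_v$ before the service, with $d_r<\nxt_v(t)$. Let $u\ne v$ be a node on the path from $v$ down to $r$. Then $\pa(u)\in\T_v$, so $d_r<\nxt_v(t)\le\nxt_{\pa(u)}(t)$, and $u$ satisfies (b). Hence the whole path is included, and $r$ is served.
\end{proof}

\begin{lemma}\label{lem:extra}
The number of extra visits to $v$ is at most the number of pairs $(t,G)$ such that $G$ is a gap of $v$ and $B_t$ is confined in $(v,G)$.
\end{lemma}

\begin{proof}
Consider an extra visit in step $t$, and let $G$ be the gap of $v$ containing $t$. By (b), some request $r$ pending in $\T_v$ satisfies
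\[
  t\le d_r<\nxt_{\pa(v)}(t)\le\nxt_v(t).
\]
Hence $d_r\in G$.

Let $t^-$ be the step of the previous visit to $v$, or $0$ if there is none. Every step of $A_v$ has a visit, so $t^-\ge\min G-1$, and therefore $\nxt_v(t^-)=\nxt_v(t)$. If $r$ had arrived by step $t^-$, then Lemma~\ref{lem:clear} would show that it was no longer pending after that step. Thus $t^-<a_r\le t$.

It follows that the window of $r$ lies in $G$, and we charge the visit to the pair $(a_r,G)$. The ranges $(t^-,t]$ of different visits are disjoint, so no pair is charged twice.
\end{proof}

Taking expectations, we see that for any fixed calendars,
\begin{equation}\label{eq:visits}
  \E[\text{number of visits to }v]\ \le\ |A_v|+\sum_{\text{gaps }G\text{ of }v}\mu_v(G).
\end{equation}
We state the resulting bound in a form that we can reuse for general delays. For numbers $x_v(t)$ and an interval $I$, write $x_v(I)=\sum_{t\in I}x_v(t)$.

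\begin{proposition}\label{prop:cost}
Suppose that $\gamma>0$ and the numbers $x_v(t)\ge0$ satisfy
\begin{equation}\label{eq:cover}
  x_v(I)\ \ge\ \gamma\min\{\mu_v(I),1/K\}\qquad\text{for all }v\text{ and }I.
\end{equation}
Then Algorithm 1, with the calendars of Lemma~\ref{lem:calendar}, has expected service cost at most
\[
  \frac{2K+1}{\gamma}\sum_vw_v\,x_v([T]).
\]
\end{proposition}

\begin{proof}
Fix $v$. Every critical interval has $x_v(I)\ge\gamma/K$, so $|A_v|\le2N_v\le2K\,x_v([T])/\gamma$. A gap $G$ is not critical, so $\mu_v(G)\le x_v(G)/\gamma$. The gaps are disjoint, so their loads sum to at most $x_v([T])/\gamma$. Substitute both bounds into~\eqref{eq:visits}, multiply by $w_v$, and sum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deadlines}]
Let $x_v(t)$ be the probability that $\OPT$ visits $v$ in step $t$, so that $\sum_vw_vx_v([T])=\E[\OPT]$. Fix $v$ and $I$, and let $V$ be the event that $\OPT$ visits $v$ during $I$. If a batch confined in $(v,I)$ arrives, then $V$ occurs. Lemma~\ref{lem:moment} with $\theta=1$ gives
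\[
  x_v(I)\ \ge\ \Pr[V]\ \ge\ \tfrac12\min\{\mu_v(I),1/K\}.
\]
Proposition~\ref{prop:cost} with $\gamma=1/2$ now gives the ratio $4K+2$. The algorithm only needs the loads, which can be read off the distributions in polynomial time.
\end{proof}

\section{General Delays}\label{sec:delays}

We now reduce general delays to deadlines. We first give a linear program that describes how the optimum treats each batch, and then cap the waiting times according to its solution. Throughout this section, $\theta=7/8$.

\subsection{A Linear Relaxation}

The program has a variable $x_v(t)\ge0$ for each node and step. It also has a variable $z_r(u)\in[0,1]$ for each request $r$ of each possible batch and each step $u\ge a_r$. If $\pi_r(u)=\infty$, we fix $z_r(u)=0$ and omit the corresponding term. The objective is to minimize
\begin{equation}\label{eq:lp}
  \sum_vw_v\,x_v([T])\ +\ \sum_Bp(B)\sum_{r\in B}\sum_{u\ge a_r}\pi_r(u)\,z_r(u).
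\end{equation}

A \emph{test} for a node $v$ and an interval $I$ selects some batches. For each selected batch $B$, it specifies a request $r_B\in B$ in $\T_v$, a step $u_B\ge a_{r_B}$ with $[a_{r_B},u_B]\subseteq I$, and a weight $\alpha_B\in[0,1]$. The weights must satisfy $\sum_B\alpha_Bp(B)\le1/K$. For every test, we impose the constraint
\begin{equation}\label{eq:test}
  x_v(I)\ \ge\ \sum_B\alpha_B\,p(B)\Bigl(\theta\bigl(1-z_{r_B}(u_B)\bigr)-\frac{\theta^2}{2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:lp}
The value of this program is at most $\E[\OPT]$, and an optimal solution can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $x_v(t)$ be the probability that $\OPT$ visits $v$ in step $t$. Let $z_r(u)$ be the probability that $\OPT$ leaves $r$ pending after step $u$, given that the batch of $r$ arrives. Then~\eqref{eq:lp} equals $\E[\OPT]$. This is finite, because serving every request on arrival has finite cost. In particular, $z_r(u)=0$ at infinite penalties.

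Consider a test, and let $V$ be the event that $\OPT$ visits $v$ during $I$. If $r_B$ is served by step $u_B$, then $V$ occurs. Hence $\Pr[V\mid B\text{ arrives}]\ge1-z_{r_B}(u_B)$. As $x_v(I)\ge\Pr[V]$, constraint~\eqref{eq:test} follows from~\eqref{eq:moment}.

To find a most violated constraint for a given pair $(v,I)$, choose in each batch an admissible pair $(r_B,u_B)$ with the smallest value of $z$. Maximizing the right-hand side over the weights is then a fractional knapsack problem. Its basic solutions have polynomial bit size, and there are at most $nT^2$ pairs $(v,I)$. Thus the ellipsoid method applies.
\end{proof}

\subsection{Capping the Waiting Times}

Fix an optimal solution $(x,z)$. The \emph{cap} $d_r$ of a request $r$ is the first step $u$ with $z_r(u)\le1-\theta$. We replace $r$ by a deadline request with window $[a_r,d_r]$. If there is no such step, we discard $r$. The algorithm runs Algorithm 1 on this capped input and performs the same services on the real one. Loads and calendars refer to the capped batches.

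\begin{proof}[Proof of Theorem~\ref{thm:delays}]
We first bound the delay cost. The algorithm pays $\pi_r(u)$ only if $r$ was discarded or $u<d_r$. In both cases $z_r(u)>1-\theta=1/8$. So the expected delay cost is at most $8$ times the second sum in~\eqref{eq:lp}.

For the service cost, fix $v$ and $I$ with $\mu_v(I)>0$. Consider the test that selects every batch $B$ whose capped version is confined in $(v,I)$. It takes a request $r_B$ that witnesses this, the step $u_B=d_{r_B}$, and the weight $\alpha_B=\min\{1,1/(K\mu_v(I))\}$. Since $1-z_{r_B}(u_B)\ge\theta$, constraint~\eqref{eq:test} gives~\eqref{eq:cover} with $\gamma=\theta^2/2$. By Proposition~\ref{prop:cost}, the expected service cost is at most $\frac{64}{49}(4K+2)$ times the first sum in~\eqref{eq:lp}.

For $K\ge1$, both $8$ and $\frac{64}{49}(4K+2)$ are at most $6K+2$. Lemma~\ref{lem:lp} completes the proof.
\end{proof}

\section{Short-Range Dependence}

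We next prove Theorem~\ref{thm:range}. We will use the following \emph{splitting} operation. Replace a request by several copies at the same node, none arriving before the original, and distribute its penalties among them. Handle groups of copies by separate algorithms, and in each step perform the union of their services. Serving a copy also serves the original, and the weight of a union is at most the sum of the weights. So the total cost is at most the sum of the costs of the separate algorithms.

Within a block, we use a standard divide-and-conquer algorithm.

\begin{lemma}\label{lem:short}
For arbitrary inputs with at most $m$ steps, there is a deterministic $(1+\lceil\log_2m\rceil)$-competitive algorithm.
\end{lemma}

\begin{proof}
We use induction on $m$. A single step can be solved optimally. Otherwise, divide the steps into two halves, and let $s$ be the first step of the second half. Split each request that arrives before $s$ into a copy with its penalties before $s$ and a \emph{crossing} copy. The latter arrives in step $s$ and carries the remaining penalties.

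Without the crossing copies, we obtain one instance on each half. Restricting $\OPT$ to the halves shows that their optima sum to at most $\OPT$. By induction, we handle them at a total cost of at most $\lceil\log_2m\rceil\cdot\OPT$.

All crossing copies are known in step $s$. We perform one service in that step, chosen to minimize its weight plus all penalties of the crossing copies that it omits. One candidate is the union of all services of $\OPT$. It omits only requests that $\OPT$ never serves, so the minimum is at most $\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Split each request into an \emph{early} copy, with the penalties in its own block, and a \emph{late} copy. The late copy arrives in the first step of the next block and carries all later penalties. Requests of the last block have no late copy.

The early copies form one instance per block, and the optima of these instances sum to at most $\OPT$. By Lemma~\ref{lem:short}, we handle them at cost at most $(1+\lceil\log_2m\rceil)\OPT$.

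Divide the late copies into two instances, according to the parity of the block in which the original arrived. In either instance, each nonempty batch is a function of one block, and these blocks are pairwise non-adjacent. Hence both instances are $K$-correlated.

Each of the two instances has optimum at most $2\,\OPT$. To see this, perform the services of $\OPT$, and in the first step of each block add the union of its services from the preceding block. This at most doubles the service cost. Moreover, a late copy remains pending after a step only if $\OPT$ leaves the original pending after that step.

By Theorem~\ref{thm:delays}, the late copies cost at most $4(6K+2)\,\E[\OPT]$ in expectation. Adding the cost of the early copies gives the theorem.
\end{proof}

\section{Unknown Distributions}\label{sec:samples}

We finally prove Theorem~\ref{thm:samples}, without optimizing the constant. The steps are now mutually independent, so $K=1$. Their supports may be countably infinite, as for Poisson arrivals with time-varying rates. Let $k=\lceil3\log_2T\rceil+4$. The algorithm uses $k$ samples to set the caps and $k$ further samples to build the calendars.

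A fixed input is a special case of a random one. Thus Theorem~\ref{thm:delays} gives a deterministic polynomial-time offline $8$-approximation, which we call $\A$. Let $o_v$ be the expected number of visits of $\A$ to $v$ on a random input.

\subsection{Caps from Samples}

Given a batch $B$ of step $t$, replace the $t$-th batch of each of the first $k$ samples by $B$. Run $\A$ on the resulting $k$ inputs. The cap of a request $r\in B$ is the first step by which $r$ has been served in at least $k/2$ of these runs. If there is no such step, we discard $r$.

Once the first $k$ samples are fixed, the capped input has independent steps. Let $\mu_v(I)$ denote its loads, and define
\[
  \Gamma_v=\max\sum_I\min\{\mu_v(I),1\},
\]
where the maximum is over all families of disjoint intervals.

\begin{lemma}\label{lem:samplecaps}
An algorithm that meets all caps has expected delay cost at most twice that of $\A$. Moreover, $\E[\Gamma_v]\le513\,o_v$ for every node $v$.
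\end{lemma}

\begin{proof}
Such an algorithm pays $\pi_r(u)$ only if more than half of the $k$ runs pay it. Hence its delay cost on the requests of $B_t$ is at most twice the average delay cost of these requests in the $k$ runs. By independence, a sample whose $t$-th batch is replaced by $B_t$ has the same distribution as the input. Summing over $t$ proves the first statement.

For the second statement, fix $v$ and $I$. Let $V$ be the event that $\A$ visits $v$ during $I$ on a random input, and let $y_B=\Pr[V\mid B\text{ arrives}]$. Call $B$ \emph{heavy} if $y_B\ge1/16$ and \emph{light} otherwise. Write $\mu_v(I)=h(I)+\ell(I)$, where $h(I)$ and $\ell(I)$ are the contributions of the heavy and the light batches.

Lemma~\ref{lem:moment} with $\theta=1/16$ gives $\min\{h(I),1\}\le512\Pr[V]$. Over any family of disjoint intervals, these terms therefore sum to at most $512\,o_v$.

If the capped version of $B$ is confined in $(v,I)$, then at least $k/2$ of the runs for $B$ visit $v$ during $I$. Each run does so independently with probability $y_B$. For a light batch, this event thus has probability at most
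\[
  2^ky_B^{k/2}=(4y_B)^{k/2}\le16\cdot2^{-k}\,y_B .
\]
For each step, the sum of $p(B)y_B$ over its batches is $\Pr[V]\le o_v$. Hence $\E[\ell(I)]\le16\cdot2^{-k}\,T\,o_v$. There are at most $T^2$ intervals, so the sum of $\ell(I)$ over all of them has expectation at most $16\cdot2^{-k}\,T^3o_v\le o_v$.
\end{proof}

\subsection{Calendars from Samples}

Cap the batches of the second $k$ samples by the same rule. Let $\hat\mu_v(I)$ be the average, over these samples, of the number of steps whose capped batch is confined in $(v,I)$. We now call $I$ critical for $v$ if $\hat\mu_v(I)\ge1$. This notion is monotone. We build the calendars by Lemma~\ref{lem:calendar} and run Algorithm 1 on the capped input.

\begin{lemma}\label{lem:samplecalendar}
Conditioned on the first $k$ samples, the expected number of visits to $v$ is at most $23\,\Gamma_v$.
\end{lemma}

\begin{proof}
We omit the subscript $v$. Note that $T^2e^{-k}\le e^{-4}$, and that $k\hat\mu(I)$ is a sum of independent indicators with mean $k\mu(I)$. The real input is independent of the calendars, so it suffices to bound the expectations of the two terms in~\eqref{eq:visits}.

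Call $I$ \emph{overestimated} if $\mu(I)\le1/8$ and $\hat\mu(I)\ge1$. Suppose that $\mu(I)\le1/8$. Then $e\mu(I)\le1/e$ and $\mu(I)\le\Gamma$, so by the Chernoff bound $I$ is overestimated with probability at most
\[
  (e\mu(I))^k\le e^{2-k}\,\Gamma .
\]
The expected number of overestimated intervals is therefore at most $\Gamma$. Any family of disjoint critical intervals has at most $8\Gamma$ members that are not overestimated. Hence $\E[|A_v|]\le2\,\E[N_v]\le18\,\Gamma$.

Every gap $G$ has $\hat\mu(G)<1$. The gaps with $\mu(G)<4$ are disjoint, and so have total load at most $4\Gamma$. If an interval $I$ has $\mu(I)\ge4$, then the Chernoff bound gives
\[
  \mu(I)\Pr[\hat\mu(I)<1]\ \le\ \mu(I)\,e^{-k\mu(I)/4}\ \le\ 4e^{-k}.
\]
So the remaining gaps have expected total load at most $4T^2e^{-k}\le1$. They can exist only if $\Gamma\ge1$, and thus contribute at most $\Gamma$. The three bounds add up to $23\,\Gamma$.
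\end{proof}

By Lemmas~\ref{lem:samplecaps} and~\ref{lem:samplecalendar}, the expected cost of the algorithm is at most $23\cdot513$ times that of $\A$, and hence $O(1)\cdot\E[\OPT]$. The algorithm calls $\A$ exactly $k$ times for each batch of the input and of the second group of samples, so it runs in polynomial time. This proves Theorem~\ref{thm:samples}.

\section{Conclusion}

We showed that the size and depth of the tree are no obstacle for MLA when the time steps are pairwise independent. A ratio of $8$ is achievable in polynomial time, for arbitrary delays and arbitrary non-stationary distributions. Dependence of range $m$ costs only an additive $O(\log m)$, and for independent steps, logarithmically many samples can replace the distributions. All these results rest on one algorithm, which visits each node in its critical intervals and clears its subtree at every visit.

Several questions remain. The first is the adversarial problem. With long-range correlations, the critical intervals change as the input is revealed, and we do not know how to update nested calendars at a constant amortized cost. Second, does a single sample input suffice for a constant ratio? Finally, our calendars rely on the tree structure. It would be interesting to know whether Steiner tree, facility location, and service with delay also have constant ratios under independent arrivals in general metric spaces.

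\end{document}
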